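# Identification and inference of average consumer surplus under general heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper studies the identified set of average compensating variation when preference heterogeneity is unrestricted, income effects lie between known constants, and only cross sections are observed. Hausman and Newey (2016) bounded this set, but its size has remained unknown.

Using outcome conditioned effects of compensated price changes, we obtain four results for a price increase $\Delta$. (i) We derive closed-form bounds that lie inside the Hausman–Newey bounds and have width of order $\Delta^3$ instead of $\Delta^2$. (ii) For smooth demand distributions these bounds are sharp up to $o(\Delta^3)$, which gives the exact leading term of the length of the identified set. (iii) When the support of demand does not move with the price, they are sharp up to $O(e^{-c/\Delta})$. The error cannot in general be reduced to zero. (iv) Income averages of the bounds are $\sqrt n$-estimable by a doubly robust score.

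## 1. Introduction

Applied welfare analysis asks what a price change costs consumers on average. Suppose a consumer with an unobserved type $U$ of any dimension buys $q(p,y,U)$ units of a good at price $p$ and income $y$, and spends the rest on a numeraire. When the price rises from $p_0$ to $p_0+s$, the income $y^*(s)$ that holds her utility fixed solves
$$\frac{dy^*}{ds}=q(p_0+s,y^*(s),U),\qquad y^*(0)=y_0. \tag{1.1}$$
The parameter of interest is the average compensating variation $\theta(\Delta)=E[y^*(\Delta)-y_0]$. Cross sections reveal only $F(r|p,y)=P(q(p,y,U)\le r)$.

Hausman and Newey (2016) show that average surplus is not identified. They also bound it when income effects satisfy $b\le\partial_yq\le B$. For compensating variation their bounds read $\theta_b^{HN}\le\theta\le\theta_B^{HN}$, where
$$\theta_k^{HN}=\int_0^\Delta e^{k(\Delta-s)}E[q(p_0+s,y_0,U)]\,ds .$$
The width is of order $\Delta^2$, the same order as deadweight loss. Gauthier, Maes and Malhotra (2023) show that the second-order Taylor coefficient of $\theta$ is identified. To our knowledge, neither sharp bounds nor the leading term of the length of the identified set has been found.

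Our starting point is the outcome conditioned partial policy effect (OCPPE) of Zhang, Jin and Lin (2024). They identify the effect of a general intervention on individuals at given outcome levels, and obtain a regular parameter by integrating over those levels. We let the intervention depend on the outcome level: consumers who buy $r$ units receive $(p,y)\mapsto(p+s,y+sr)$. The outcome conditioned effect of this intervention is the substitution effect. Integrating over $r$ leads to
$$T(s)=\int_0^{y_0/p_0}\big[1-F(r|p_0+s,\,y_0+sr)\big]dr,\qquad 
\theta_k=\int_0^\Delta(1-ks)\,e^{k(\Delta-s)}\,T(s)\,ds. \tag{1.2}$$
We show that $\theta_b\le\theta\le\theta_B$ and that, for small price changes, almost nothing more can be learned from $F$.

**Example 1** (Deadweight loss of a fuel tax). The width of the Hausman–Newey interval, as a fraction of deadweight loss, does not vanish as the tax becomes small. For the interval in (1.2), this fraction is approximately $(B-b)\Delta/3$.

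**Example 2** (Cost of living). Several prices often change together. The bounds then apply to the composite good whose weights are the price changes.

*The paper makes three contributions.* First, it gives closed-form bounds that are never wider than the Hausman–Newey bounds for a price increase. For small increases, the ratio of the widths is approximately one third of the compensated elasticity times the proportional price change.

Second, it determines the identified set for small price changes. We construct rational populations that reproduce $F$ exactly at every budget and nearly attain each bound. Under a support condition the remaining gap is smaller than every power of $\Delta$.

Third, it provides $\sqrt n$-consistent estimators of the bounds averaged over income. For large price changes our bounds remain valid, but we do not claim that they are sharp.

*Relationship to the Literature.* The identity linking outcome conditioned derivatives to the conditional distribution is due to Hoderlein and Mammen (2007). Dette, Hoderlein and Neumeyer (2016) apply it to the Slutsky inequality. Bounding surplus by a differential inequality goes back to Willig (1976). From Hausman and Newey (2016) we borrow that argument and the representation of a demand distribution by its quantile demands. The reference income path and the sharpness construction are new.

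Hausman and Newey also compute numerical bounds from discrete mixtures. Cosaert and Demuynck (2018) and Kitamura and Stoye (2019) use revealed preference on finitely many budgets. Hoderlein and Vanhems (2018) obtain point identification with scalar heterogeneity, and Chernozhukov et al. (2026) estimate surplus bounds from panel data.

Section 2 derives the bounds and Section 3 establishes their sharpness. Section 4 treats estimation, Section 5 gives extensions, Section 6 presents an example, and Section 7 concludes. Proofs are in the Appendix.

*Notations.* Subscripts $p,y,s,z,r$ denote partial derivatives. We write $x_0=(p_0,y_0)$, and $q_\tau(p,y)$ for the $\tau$-th quantile of $F(\cdot|p,y)$.

## 2. The Bounds and Their Identification

Budgets range over a compact rectangle $\mathcal X=\mathcal P\times\mathcal Y\subset(0,\infty)^2$ with $x_0$ in its interior. The constants $b<B$ are known.

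**Assumption 2.1.** Each consumer's demand is *admissible*: it is Lipschitz on $\mathcal X$, satisfies $0\le q\le y/p$, and almost everywhere satisfies
$$q_p+q\,q_y\le0,\qquad b\le q_y\le B .$$

With two goods, the first inequality is the Slutsky condition that characterizes utility maximization (Hurwicz and Uzawa, 1971).

**Assumption 2.2.** $U$ is independent of the budget, and $F(\cdot|p,y)$ is observed for every $(p,y)\in\mathcal X$.

We consider $\Delta>0$ with $B\Delta<1$ and $(p_0+\Delta,\;y_0+\Delta y_0/p_0)\in\mathcal X$. The *identified set* $\Theta(\Delta)$ collects the values of $\theta(\Delta)$ over all populations of admissible demands that generate $F$ on $\mathcal X$. It is an interval, because populations can be mixed.

For each consumer, define $t(s)$ by
$$t(s)=q\big(p_0+s,\;y_0+s\,t(s),\;U\big). \tag{2.1}$$
This is her demand when she is refunded the price increase on the quantity she buys after the change. Although the refund depends on her type, the distribution of $t(s)$ is observable.

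**Proposition 2.1.** *Under Assumptions 2.1–2.2, (2.1) has a unique solution in $[0,y_0/p_0]$. It is continuous and nonincreasing in $s$, and*
$$P(t(s)\le r)=F(r|p_0+s,\,y_0+sr),\qquad E[t(s)]=T(s).$$

**Theorem 2.1.** *Under Assumptions 2.1–2.2,*
$$\theta_b^{HN}\le\theta_b\le\theta(\Delta)\le\theta_B\le\theta_B^{HN},$$
*and*
$$\theta_B-\theta_b=\int_0^\Delta\big(e^{B(\Delta-s)}-e^{b(\Delta-s)}\big)\,s\,\big(-dT(s)\big). \tag{2.2}$$

**Remark 2.1.** Under the regularity conditions of Hoderlein and Mammen (2007),
$$\frac{d}{ds}F(r|p_0+s,y_0+sr)=-F_r\cdot E[q_p+qq_y\mid q=r],$$
evaluated at the budget $(p_0+s,y_0+sr)$. Thus $T'$ is an integrated OCPPE. By (2.2), ignorance about income effects matters only in proportion to how much consumers substitute. In the Hausman–Newey bounds it matters in proportion to how much they buy.

## 3. Sharpness

Let $S_\tau=\partial_pq_\tau+q_\tau\partial_yq_\tau$, and let $\bar S=\int_0^1S_\tau(x_0)\,d\tau$ be the mean substitution effect.

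**Assumption 3.1.** (i) $q_\tau$ is Lipschitz on $\mathcal X$, uniformly in $\tau$. (ii) $(\tau,p,y)\mapsto q_\tau(p,y)$ is $C^2$ on $(0,1)\times\mathcal N$ for a neighborhood $\mathcal N$ of $x_0$. (iii) At $x_0$, for all $\tau\in(0,1)$, we have $\partial_\tau q_\tau>0$, $b<\partial_yq_\tau<B$ and $S_\tau<0$.

**Theorem 3.1.** *Under Assumptions 2.1–2.2 and 3.1, as $\Delta\downarrow0$,*
$$\inf\Theta(\Delta)=\theta_b+o(\Delta^3),\qquad\sup\Theta(\Delta)=\theta_B-o(\Delta^3).$$
*The length of the identified set is*
$$\tfrac16(B-b)\,|\bar S|\,\Delta^3+o(\Delta^3).$$

By comparison, the Hausman–Newey width is $\frac12(B-b)E[q(x_0,U)]\Delta^2+O(\Delta^3)$. The error in Theorem 3.1 is much smaller under a condition on the extreme quantiles.

**Assumption 3.2.** The map $(\tau,p,y)\mapsto q_\tau(p,y)$ extends to a $C^2$ function on $[0,1]\times\mathcal N$. On this set, $\partial_\tau q_\tau>0$, $b<\partial_yq_\tau<B$, and
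$$c_1\tau(1-\tau)\le-S_\tau\le c_2\tau(1-\tau)$$
for some constants $c_1,c_2>0$.

The last condition makes the set of purchased bundles locally independent of the price, as when the support is the whole budget line. For example, Assumption 3.2 holds for Cobb–Douglas consumers whose budget shares have a smooth positive density on $[0,1]$, provided $b<0$ and $B>1/p_0$.

**Theorem 3.2.** *Under Assumptions 2.1–2.2 and 3.1–3.2, there are $c,C>0$ such that, for all small $\Delta$,*
$$\big[\theta_b+Ce^{-c/\Delta},\ \theta_B-Ce^{-c/\Delta}\big]\subset\Theta(\Delta)\subset[\theta_b,\theta_B].$$

**Remark 3.1.** The data determine how much substitution takes place at each bundle, but not who substitutes. To approach a bound, we assign the substitution on the original budget line to consumers with an extreme income effect. These consumers must also substitute at nearby bundles, and a single group would do so more than the data allow. We therefore use of order $1/\Delta$ groups. Group $j$ carries the fraction $2^{-j}$ of the substitution, within a band of width proportional to $2^{-j}$.

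To show that some error is unavoidable, index bundles by $r$ and $z=y-y_0-sr$, where $s=p-p_0$. The original budget line is then $z=0$. Define
$$G(s,z,r)=F(r|p_0+s,\,y_0+z+sr),\qquad\beta_k(s)=\frac{k}{1-ks},\qquad\mathcal D_k=\partial_z+\beta_k(s)\,\partial_r. \tag{3.1}$$

**Proposition 3.1.** *Let Assumptions 2.1–2.2 and 3.1 hold. Suppose $\partial_s\mathcal D_bG(0,0,r^*)<0$ at some $r^*=q_\tau(x_0)$ with $\tau\in(0,1)$. Then $\inf\Theta(\Delta)>\theta_b$ for all small $\Delta>0$.*

## 4. Estimation Procedure and Asymptotic Properties

We observe i.i.d. copies of $(Q,P,Y,X)$, where $Q=q(P,Y,U)$ and $U$ is independent of $(P,Y)$ given the controls $X$. Let $\nu$ be a known bounded density of reference incomes $y_0$, each satisfying the domain condition of Section 2. Let $\bar\theta_k$ be the average of $\theta_k$ over $X$ and $y_0\sim\nu$. By Theorem 2.1, $[\bar\theta_b,\bar\theta_B]$ contains the corresponding average surplus.

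Put $a_k(p)=(1-ks)e^{k(\Delta-s)}1\{0\le s\le\Delta\}$ with $s=p-p_0$, and define
$$Z=\int_0^Q\nu\big(Y-(P-p_0)r\big)dr,\qquad g=E[Z|P,Y,X],\qquad\alpha_k=\frac{a_k(P)}{f(P,Y|X)},$$
where $f$ is the conditional density of the budget. The score is
$$\psi_k=\iint_{\mathcal X}a_k(p)\,g(p,y,X)\,dp\,dy+\alpha_k\,(Z-g)-\bar\theta_k .$$
The estimator follows Chernozhukov et al. (2018).

**Step 1.** Split the sample into a fixed number of folds of equal size.

**Step 2.** For each fold, estimate $g$ and $\alpha_k$ from the other folds.

**Step 3.** Set the sample mean of the estimated scores to zero, and call the solution $\hat\theta_k$.

**Assumption 4.1.** The density $f$ is bounded away from zero on $[p_0,p_0+\Delta]\times\mathcal Y$. The estimators $\hat g$ and $\hat\alpha_k$ are uniformly bounded and $L^2$-consistent, and $\|\hat g-g\|_2\|\hat\alpha_k-\alpha_k\|_2=o_p(n^{-1/2})$.

**Theorem 4.1.** *Under Assumptions 2.1 and 4.1,*
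$$\sqrt n\,(\hat\theta_b-\bar\theta_b,\ \hat\theta_B-\bar\theta_B)'\rightsquigarrow N(0,E[\psi\psi']),\qquad\psi=(\psi_b,\psi_B)'.$$

The sharpness results of Section 3 concern a fixed reference income. We do not claim them for these averages.

## 5. Extensions

### 5.1 Price decreases and equivalent variation

The substitution $(s,q,b,B)\mapsto(-s,-q,-B,-b)$ preserves both derivative inequalities in Assumption 2.1. Hence, for $\Delta<0$ with $b\Delta<1$ and the relevant budgets in $\mathcal X$, we have $\theta_B\le\theta(\Delta)\le\theta_b$, where the integral in (1.2) is oriented. Theorems 3.1–3.2 carry over with $|\Delta|$ in place of $\Delta$ and the two bounds interchanged. Nesting in the Hausman–Newey interval is no longer automatic, so the two intervals should be intersected.

The equivalent variation of a price increase is $-\theta$ for the reverse change, starting from the new price. Subtracting the identified tax revenue gives bounds on deadweight loss, which is $|\bar S|\Delta^2/2$ to leading order. This yields the comparison in Example 1.

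### 5.2 Many goods

Let the price vector be $\mathbf p_0+s\mathbf a$, and consider the composite demand $\mathbf a'\mathbf q$. The weak axiom of revealed preference implies property (W) of Lemma A.1 for this composite. If its income derivative lies in $[b,B]$, the proof of $\theta_b\le\theta\le\theta_B$ applies unchanged. Here $T(s)$ is the mean of the distribution in Proposition 2.1, whose support may now include negative values. We do not claim sharpness relative to the joint distribution of all goods.

## 6. A Numerical Example

Let $q=Uy/p$ with $U$ uniform on $[0,1]$. Take $p_0=y_0=1$, $\mathcal X=[0.95,1.1]\times[0.9,1.1]$, $b=-0.1$ and $B=1.1$. Then
$$G(s,z,r)=\frac{r(1+s)}{1+z+sr},\qquad T(s)=\frac{(1+s)\log(1+s)-s}{s^2}.$$
For $\Delta=0.1$, the true average compensating variation is $4.9206$ percent of income.

**Table 6.1: Bounds for a 10 percent price increase, in percent of income**

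| | Lower | Upper | Width |
|---|---|---|---|
| Hausman–Newey | 4.7414 | 5.0419 | 0.3005 |
| Theorem 2.1 | 4.9191 | 4.9223 | 0.0033 |

The new interval is about 92 times shorter. Theorem 3.2 applies to this design. So does Proposition 3.1, because
$$-\partial_s\mathcal D_bG(0,0,r)=(r-b)(1-2r)-b^2$$
is positive at $r=0.2$. For small $\Delta$, the exact lower endpoint therefore exceeds the analytic function $\theta_b$ by a positive amount smaller than every power of $\Delta$. In particular, the exact endpoint is not analytic at $\Delta=0$, even for Cobb–Douglas data.

## 7. Conclusions

With bounded income effects, outcome conditioned substitution effects yield closed-form bounds on average surplus whose width is of third order in the price change. These bounds give the leading term of the identified set and, under a support condition, its endpoints to all orders. Sharp bounds for large price changes and for many goods remain open.

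## Appendix A: Proofs

### A.1. Notations and Auxiliary Lemmas

We write $q(s,y)$ for $q(p_0+s,y)$. For one consumer, let
$$V=y^*(\Delta)-y_0,\qquad V_k=\int_0^\Delta(1-ks)e^{k(\Delta-s)}t(s)\,ds,\qquad d(s)=y^*(s)-y_0-st(s).$$

**Lemma A.1.** *(i) For Lipschitz $q$, the inequality $q_p+qq_y\le0$ holds a.e. if and only if*
$$q(p,y)\le r\ \Longrightarrow\ q(p+h,y+hr)\le r\qquad(h>0). \tag{W}$$
*(ii) For each budget, let $H(\cdot|p,y)$ be the distribution function of a measure of mass $\varepsilon$ on $[0,y/p]$. Suppose that, for some $\Lambda$, $H$ is nondecreasing along the directions*
$$(dp,dy,dr)=(1,r,0),\quad(0,1,B),\quad(0,-1,-b),\quad(\pm1,0,\Lambda). \tag{A.1}$$
*Then every quantile of $H/\varepsilon$ is an admissible demand. Under Assumptions 2.1 and 3.1(i), $F$ is nondecreasing along (A.1).*

**Proof.** (i) Taking $r=q(p,y)$ in (W) gives the inequality wherever $q$ is differentiable. Conversely, along almost every line of slope $r$ we have $(q-r)'=q_p+rq_y\le(r-q)q_y$. Gronwall's inequality bounds $(q-r)_+$ by a constant times its initial value. This bound extends to every line by continuity.

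(ii) The $\tau$-th quantile is at most $r$ exactly when $H(r|p,y)\ge\varepsilon\tau$. The directions in (A.1) therefore give, in order, (W), the two income effect bounds, and Lipschitz continuity in $p$. For $F$, the first three monotonicities hold for each consumer's indicator $1\{q\le r\}$. The remaining ones follow from Assumption 3.1(i). ∎

### A.2. Proofs for Section 2

**Proof of Proposition 2.1.** Since $Bs<1$, the map $r\mapsto r-q(s,y_0+sr)$ is strictly increasing, with slope bounded away from zero. It is nonpositive at $0$ and nonnegative at $y_0/p_0$. Thus $t(s)$ exists, is unique, and is Lipschitz. Moreover, $t(s)\le r$ if and only if $q(s,y_0+sr)\le r$. This gives the distribution and the mean of $t(s)$. Monotonicity follows from (W). ∎

**Proof of Theorem 2.1.** For $u\le s$ we have $t(s)\le t(u)\le t(0)$. Hence the line $u\mapsto y_0+ut(s)$ is a subsolution of (1.1) on $[0,s]$, and $u\mapsto y_0+ut(0)$ is a supersolution. By comparison,
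$$0\le d(s)\le s\,[t(0)-t(s)]. \tag{A.2}$$
For any $k$, (1.1) can be written as
$$(y^*-y_0)'=k(y^*-y_0)+(1-ks)t+\big[q(s,y^*)-t-kd\big].$$
Therefore
$$V-V_k=\int_0^\Delta e^{k(\Delta-s)}\big[q(s,y^*(s))-t(s)-k\,d(s)\big]ds. \tag{A.3}$$
Because $t=q(s,y^*-d)$ and $d\ge0$, the difference $q(s,y^*)-t$ lies in $[bd,Bd]$. So $V_b\le V\le V_B$, and $E[V_k]=\theta_k$ by Proposition 2.1.

The income effect bounds and $t\ge0$ give $(1-Bs)t\le q(s,y_0)\le(1-bs)t$. This proves the comparison with $\theta_k^{HN}$.

Finally, integration by parts gives $V_k=\Delta t(\Delta)+\int_0^\Delta e^{k(\Delta-s)}s\,(-dt(s))$, which implies (2.2). Since $B\Delta<1$ and $s(\Delta-s)\le\Delta^2/4$, it also implies
$$0\le V_B-V_b\le(B-b)\,\Delta^2\,[t(0)-t(\Delta)].\qquad∎ \tag{A.4}$$

### A.3. Proofs for Section 3

In the coordinates (3.1), the first three directions in (A.1) are positive multiples of $\partial_s$, $\mathcal D_B$ and $-\mathcal D_b$.

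For an interval $J=(r_1,r_2)$, put $\rho(r)=(r-r_1)(r_2-r)/(r_2-r_1)$. This function is concave, satisfies $|\rho'|\le1$, and is at most the distance from $r$ to the ends of $J$. Hence
$$\Omega=\{(s,z,r):\ |s|\le h,\ r\in J,\ |z|\le h\rho(r)\}$$
is convex.

**Lemma A.2.** *Let Assumptions 2.1–2.2 and 3.1(i) hold. Suppose there are $J$, $h>0$ and a $C^1$ function $\chi:\bar J\to[0,1]$ such that, on $\Omega$:*

*(a) $G$ has bounded continuous derivatives up to order two;*

*(b) $\mathcal D_BG\ge c$ and $-\mathcal D_bG\ge c$;*

*(c) $\mu:=\chi G_s$ satisfies $c\rho\le\mu\le C\rho$.*

*Let $J'\subset J$ be an interval. Assume either that $J'=J$ and $\chi\equiv1$, or that $J'$ is compact and $\chi=1$ near $J'$. Then there is $c'>0$ such that, for small $\Delta$ and each $k\in\{b,B\}$, some admissible population generates $F$ on $\mathcal X$ and satisfies*
$$|\theta-\theta_k|\le(B-b)\Delta^2\int\big(1\{r\notin J'\}+2e^{-c'/\Delta}\big)\big[G(\Delta,0,r)-G(0,0,r)\big]dr .$$

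**Proof.** Shrink $h$ so that the budgets of $\Omega$ lie in $\mathcal X$, and so that $h|b|,\ h|B|,\ h|\beta_b|,\ h|\beta_B|\le1/2$ on $\Omega$.

Fix $k$ and write $\beta=\beta_k$. Let $\sigma=1$ if $k=B$ and $\sigma=-1$ if $k=b$. Put $\mathcal D=\sigma\mathcal D_k$, and let $\mathcal D'$ be the other one of $\mathcal D_B$ and $-\mathcal D_b$. Then
$$\mathcal D+\mathcal D'=(\beta_B-\beta_b)\,\partial_r .$$

We choose parameters in this order: $\eta$ small, $\kappa$ small, $A$ large, and $\Delta$ small. The constants $C$ and the $O(\cdot)$ terms below do not depend on them.

**Step 1. (Construction)** Take a smooth even function $\omega:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$, vanishes outside $[-K,K]$, and satisfies $-\eta\le\zeta\omega'(\zeta)\le0$. Such a function exists for some $K=K(\eta)$. Require $K^2\kappa<h$, and set
$$\varepsilon=A\Delta,\qquad m=\lfloor\eta/\varepsilon\rfloor,\qquad\omega_0=\omega\Big(\frac{z}{K\kappa\rho(r)}\Big),\qquad\omega_j=\omega\Big(\frac{z}{\kappa2^{-j}\rho(r)}\Big)\quad(1\le j\le m).$$
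Wherever $\omega_j\neq0$ for some $j\ge1$, we have $\omega_0=1$. Let $\lambda(s)\in[0,1]$ be smooth, equal to $1$ for $|s|\le h/2$, and equal to $0$ near $|s|=h$.

With $\bar s=\min\{\max\{s,0\},\Delta\}$, define
$$N=\int_0^{\bar s}\mu(u,z,r)\,du,\qquad G^\circ=G-N .$$
Then $0\le N\le C\Delta\rho$ and $|N_z|+|N_r|\le C\Delta$.

For a function $v$ on $\Omega$, let $v^\flat(s,z,r)=v(s,0,r-\beta(s)z)$. This is well defined because $|\beta z|\le\rho/2$. It satisfies $\mathcal Dv^\flat=0$, and $\rho^\flat$ is within a factor of two of $\rho$. Put
$$\Phi=\varepsilon(G-\omega_0N),\qquad\Psi_j=(\varepsilon G^\circ+2^{-j}N)^\flat,\qquad H_j^*=\omega_j\Psi_j+(1-\omega_j)\Phi,$$
$$H_j=(1-\lambda)\varepsilon G+\lambda H_j^*\quad(1\le j\le m),\qquad H_0=G-\sum_{j=1}^mH_j .$$

Apply the mean value theorem along the direction $(dz,dr)=(1,\beta)$. Where $\omega_j\neq0$, it gives
$$\Psi_j-\Phi=-\varepsilon\sigma z\,g+2^{-j}N^\flat,\qquad c/2\le g\le C. \tag{A.5}$$
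Consequently,
$$|H_j^*-\varepsilon G|\le C\varepsilon\rho\,(\Delta+K\kappa+1/A). \tag{A.6}$$

Thus $H_j-\varepsilon G$ vanishes on the boundary of $\Omega$, and we extend it by zero. Steps 2 and 3 show that its derivatives are bounded, so it is Lipschitz. Outside $\Omega$, each $H_j$ is a positive multiple of $F$. Along any line, the added Lipschitz term has zero derivative almost everywhere outside the interior of $\Omega$. It therefore suffices to check the monotonicities (A.1) by differentiating inside $\Omega$.

**Step 2. (Income effects)** Let $\zeta$ be the argument of $\omega$ in $\omega_j$. For $l\in\{b,B\}$,
$$\mathcal D_l\,\omega_j=z^{-1}\zeta\omega'(\zeta)\,\big(1-\beta_lz\rho'/\rho\big), \tag{A.7}$$
and the last factor lies in $[1/2,3/2]$. In particular, $|N\mathcal D_l\omega_0|\le C\Delta/\kappa$. For small $\Delta$, both $\mathcal D\Phi$ and $\mathcal D'\Phi$ therefore lie in $[c\varepsilon/2,C\varepsilon]$.

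Next, $\mathcal D\Psi_j=0$ and $\mathcal D'\Psi_j=(\beta_B-\beta_b)\partial_r\Psi_j$. By (b), $(\beta_B-\beta_b)G_r\ge2c$. The terms involving $N$ contribute $O(\varepsilon\Delta+\varepsilon/A)$. Hence $\mathcal D'\Psi_j\in[c\varepsilon,C\varepsilon]$.

Where $\omega'(\zeta)\ne0$, we have $|z|\ge\kappa2^{-j}\rho$, and so $2^{-j}N^\flat\le C\varepsilon|z|/(\kappa A)$. For large $A$, (A.5) then becomes $\Psi_j-\Phi=-\varepsilon\sigma z\tilde g$ with $c/4\le\tilde g\le C$. Combining this with (A.7) gives
$$0\le(\Psi_j-\Phi)\,\mathcal D\omega_j\le C\eta\varepsilon,\qquad|(\Psi_j-\Phi)\,\mathcal D'\omega_j|\le C\eta\varepsilon .$$
For small $\eta$, it follows that
$$0\le\mathcal DH_j\le C\varepsilon,\qquad c\varepsilon/4\le\mathcal D'H_j\le C\varepsilon\qquad(1\le j\le m). \tag{A.8}$$
Since $m\varepsilon\le\eta$, both $\mathcal DH_0$ and $\mathcal D'H_0$ are at least $c-C\eta\ge c/2$.

**Step 3. (Slutsky inequality)** First let $s\notin[0,\Delta]$, so that $N_s=0$. Then $\Phi_s=\varepsilon G_s$ and $\partial_s\Psi_j=\varepsilon G_s+O(\varepsilon|z|)$. Using (A.6) for the term containing $\lambda'$,
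$$|\partial_sH_j-\varepsilon G_s|\le C\varepsilon\rho\,(\Delta+K\kappa+1/A)\le\varepsilon c\rho\le\varepsilon G_s .$$
Hence $\partial_sH_j\ge0$ and $\partial_sH_0\ge(1-2\eta)G_s\ge0$.

Now let $0<s<\Delta$, so that $\lambda=1$ and $N_s=\mu$. We have $\Phi_s=\varepsilon(G_s-\omega_0\mu)\ge0$, and
$$\partial_s\Psi_j=\big[\varepsilon(G_s-\mu)+2^{-j}\mu\big]^\flat+O(\varepsilon|z|). \tag{A.9}$$
Where $\omega_j\ne0$, we have $|z|\le K\kappa2^{-j}\rho$. There (A.9) is at least $2^{-j}\rho\,(c/2-C\varepsilon K\kappa)\ge0$. Thus $\partial_sH_j\ge0$.

It remains to show that $\sum_{j\ge1}\partial_sH_j\le G_s$. If $\omega_1,\dots,\omega_m$ all vanish, the sum is at most $\eta G_s$. Otherwise, let $i$ be the largest index with $\omega_i\ne0$. Then $\omega_0=1$. Since $G_s$ and $\mu$ are Lipschitz, (A.9) gives
$$\sum_{j=1}^m\partial_sH_j\le\eta(G_s-\mu)+(1-2^{-i})\mu+C|z| .$$
For small $\kappa$,
$$C|z|\le CK\kappa2^{-i}\rho\le2^{-i}\mu .$$
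So the sum is at most $G_s$, and $\partial_sH_0\ge0$.

On $z=0$ the error terms vanish. At points where $\chi=1$ we obtain
$$\partial_sH_j=2^{-j}\mu\quad(1\le j\le m),\qquad\partial_sH_0=2^{-m}G_s. \tag{A.10}$$

The direction $(0,0,1)$ is a positive combination of $(0,1,B)$ and $(0,-1,-b)$. By Step 2, the derivative of each $H_j$ in this direction is bounded below by a positive constant on $\Omega$. Therefore each $H_j$ is a distribution function in $r$, and the directions $(\pm1,0,\Lambda)$ in (A.1) are satisfied for large $\Lambda$. Its mass is $\varepsilon$ for $j\ge1$ and $1-m\varepsilon$ for $j=0$. It is carried by $[0,y/p]$, because $\Omega$ lies within the support of $F$.

Draw a group $j$ with probability equal to its mass, draw $\tau$ uniformly, and give the consumer the $\tau$-th quantile demand of the normalized $H_j$. By Lemma A.1 this population is admissible. It generates $F$ exactly, since $\sum_jH_j=G$.

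**Step 4. (Consumers who attain the bound)** Consider a consumer $(j,\tau)$ with $j\ge1$ and $t(s_1)\in J'$ for some $s_1\in[0,\Delta]$. Her path solves $H_j(s,0,t(s))=\varepsilon\tau$. By (A.8) and (A.10), while $\chi(t)=1$,
$$|t'|\le C2^{-j}\rho(t)/\varepsilon .$$
Recall that $|\rho'|\le1$ and $\Delta/\varepsilon=1/A$. For large $A$, the path therefore stays in $\{\chi=1\}$, and $\rho(t(s))$ stays within a factor of two of $\rho_*=\rho(t(s_1))$. Moreover, $t(0)-t(\Delta)\le C2^{-j}\rho_*/A$. By (A.2),
$$d(s)\le C\Delta2^{-j}\rho_*/A .$$

At price $p_0+s$ and income $y^*(s)$, consider the quantity $r=t(s)+k\,d(s)$. It has $z=(1-ks)d(s)$ and $r-\beta z=t(s)$. For small $\Delta$ we have $|z|\le\kappa2^{-j}\rho(r)$, so $\omega_j=1$ at this point. Hence
$$H_j(s,z,r)=\Psi_j(s,z,r)=H_j(s,0,t(s))=\varepsilon\tau .$$
Since $H_j$ is strictly increasing in $r$ there, $q(s,y^*(s))=t(s)+k\,d(s)$. By (A.3), $V=V_k$ for this consumer.

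**Step 5. (The remaining consumers)** The remaining consumers either belong to group $0$ or have paths that avoid $J'$. Write
$$t(0)-t(\Delta)=\int1\{t(\Delta)\le r<t(0)\}\,dr .$$
For $r\notin J'$, the mass of all consumers crossing $r$ is $G(\Delta,0,r)-G(0,0,r)$. For $r\in J'$, only group $0$ matters. By (A.10), its crossing mass is $2^{-m}$ times that quantity.

Now apply (A.4), together with $E[V_k]=\theta_k$ and $2^{-m}\le2\exp\{-\eta\log2/(A\Delta)\}$. ∎

**Proof of Theorem 3.1.** Fix a small $\gamma>0$, and take
$$J'=[q_\gamma(x_0),\,q_{1-\gamma}(x_0)],\qquad J=(q_{\gamma/2}(x_0),\,q_{1-\gamma/2}(x_0)).$$
Choose $\chi$ positive on $J$, equal to $1$ near $J'$, and vanishing with nonzero derivative at the ends of $J$. By the implicit function theorem, $G$ is $C^2$ near $\{0\}\times\{0\}\times\bar J$. On that set,
$$G_s=-S_\tau/\partial_\tau q_\tau>0,\qquad\mathcal D_kG=(k-\partial_yq_\tau)/\partial_\tau q_\tau .$$
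Thus Lemma A.2 applies for small $h$.

Let $t_\tau$ be the path (2.1) of the quantile demand $q_\tau$. These paths are Lipschitz with a constant $L$ that does not depend on $\tau$ or $\gamma$. For small $\Delta$, the set of $\tau$ whose path is not contained in $J'$ has measure at most $3\gamma$. The bound in Lemma A.2 is therefore at most
$$(B-b)L\Delta^3\big(3\gamma+2e^{-c'/\Delta}\big).$$
Letting $\Delta\to0$ and then $\gamma\to0$ proves the claims about the endpoints.

For each $\tau$, $t_\tau'(s)\to S_\tau(x_0)$ as $s\to0$. Bounded convergence gives $T'(s)\to\bar S$. The formula for the length now follows from (2.2) and $\int_0^\Delta s(\Delta-s)\,ds=\Delta^3/6$. ∎

**Proof of Theorem 3.2.** Let $R(\tau,s,z)$ solve $R=q_\tau(p_0+s,\,y_0+z+sR)$. It is $C^2$ for $\tau\in[0,1]$ and small $(s,z)$, with
$$(R_\tau,R_s,R_z)=\frac{(\partial_\tau q_\tau,\ S_\tau,\ \partial_yq_\tau)}{1-s\,\partial_yq_\tau}.$$
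The function $G(s,z,\cdot)$ is the inverse of $R(\cdot,s,z)$. Since $S_0=S_1=0$, the endpoints $R(0,s,z)$ and $R(1,s,z)$ do not depend on $s$. They are Lipschitz in $z$.

Take $J'=J=(R(0,0,0),R(1,0,0))$ and $\chi\equiv1$. For small $h$, the set $\Omega$ lies between these endpoints. On $\Omega$, $G(1-G)$ is bounded above and below by positive multiples of $\rho$. Conditions (a)–(c) follow from
$$G_s=-S_\tau/\partial_\tau q_\tau,\qquad\mathcal D_kG=(\beta_k-R_z)/R_\tau .$$
For $r\notin J$ we have $G(\Delta,0,r)=G(0,0,r)$. Lemma A.2 thus yields populations within $Ce^{-c'/\Delta}$ of each bound. Their mixtures attain every value in between. ∎

**Proof of Proposition 3.1.** Describe a consumer by the solution $R(s,z)$ of $R=q(s,y_0+z+sR)$ on $[0,\Delta]\times[-\bar z,\bar z]$. Here $\bar z$ is small and fixed, and $\Delta$ is small enough that $R$ determines $V$. The function $R$ is bounded and nonincreasing in $s$. Its slopes in $z$ lie in $[\beta_b(s),\beta_B(s)]$, and $R(s,z)$ has distribution function $G(s,z,\cdot)$.

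By Helly's theorem, the functions with this bound, monotonicity and slope restriction form a compact subset of $L^1$, provided jumps in $s$ are allowed. We use versions that are right-continuous in $s$. Convergence in this set implies convergence for almost every $s$, uniformly in $z$. So $V$ is a continuous functional, by Gronwall's inequality. The comparison argument behind (A.2)–(A.3) remains valid on this set.

Suppose that $\inf\Theta(\Delta)=\theta_b$. A weak limit of minimizing populations has $E[V]=\theta_b$ and the same marginals $G$. By (A.3), for almost every $s$ the following holds almost surely: if $d(s)>0$, then $R(s,z)=t(s)+\beta_b(s)z$ for all small $z>0$. Fix such a value $s_2$, and take $s_1\in(0,s_2)$.

Let $\varphi\ge0$ be smooth, nonzero and supported near $r^*$, with primitive $\Gamma$. For $z>0$, put
$$W(s,z)=z^{-1}\big[\Gamma\big(R(s,z)-\beta_b(s)z\big)-\Gamma\big(t(s)\big)\big].$$
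This quantity is nonnegative and bounded. There are two cases.

- If $t(s_2)=t(s_1)$, then $W(s_2,z)\le W(s_1,z)$, because $R$ is nonincreasing in $s$ and $\beta_b'=\beta_b^2\ge0$.
- If $t(s_2)<t(s_1)$, then at $s_1$ the path $y^*$ lies strictly above the subsolution $u\mapsto y_0+ut(s_2)$. It remains strictly above it, so $d(s_2)>0$. Hence $W(s_2,z)=0$ for small $z$.

As $z\downarrow0$, we have $E[W(s,z)]\to-\int\varphi(r)\,\mathcal D_bG(s,0,r)\,dr$. Fatou's lemma therefore gives
$$\int\varphi(r)\,\mathcal D_bG(s_2,0,r)\,dr\ \ge\ \int\varphi(r)\,\mathcal D_bG(s_1,0,r)\,dr .$$
For small $\Delta$, this contradicts $\partial_s\mathcal D_bG<0$ near $(0,0,r^*)$. ∎

### A.4. Proofs for Section 4

**Proof of Theorem 4.1.** Condition on $X$, integrate (1.2) against $\nu(y_0)$, and substitute $y=y_0+sr$. Fubini's theorem gives
$$\bar\theta_k=E\iint_{\mathcal X}a_k(p)\,g(p,y,X)\,dp\,dy .$$
For every bounded $v$, $E[\alpha_kv(P,Y,X)|X]=\iint_{\mathcal X}a_kv$. Hence $E[\psi_k]=0$. Given the training folds, the estimated score has mean
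$$-E[(\hat\alpha_k-\alpha_k)(\hat g-g)]=o_p(n^{-1/2}).$$
Its $L^2$ distance from $\psi_k$ is at most $C(\|\hat g-g\|_2+\|\hat\alpha_k-\alpha_k\|_2)=o_p(1)$. Chebyshev's inequality on each fold gives
$$\sqrt n(\hat\theta_k-\bar\theta_k)=n^{-1/2}\sum_{i=1}^n\psi_{k,i}+o_p(1).$$
The central limit theorem completes the proof. ∎
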